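# Chaos suppression in fractional order systems by state-dependent white noise: thresholds, decay rate and recurrent bursts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations have suggested that state-dependent noise suppresses chaos in the fractional order Chen and Arneodo–Coullet systems. We prove that state-dependent Itô noise does so for a class of nonlinear Caputo systems of order $\alpha\in(1/2,1)$ that contains the Chen system and, for $\alpha>5/6$, the Arneodo–Coullet system. Above an explicit noise strength, every solution tends to the origin in probability at the optimal rate $t^{-\alpha}$. For drifts with growth rate $L$, the critical strength is $c_\alpha L^{1-1/(2\alpha)}$. We show that $c_\alpha\to2$ as $\alpha\uparrow1$, although the integer order constant is $\sqrt2$. An arbitrarily weak memory therefore doubles the noise power required. We also show that the convergence is not almost sure, because memory produces bursts at arbitrarily late times.

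## 1. Introduction

Fractional derivatives describe systems whose memory fades as a power of time, and many such systems are chaotic. The evidence that perturbations remove this chaos is largely numerical. Adelakun, Ogunjo and Fuwape [1] added a state-dependent term to the fractional Chen and Arneodo–Coullet systems. They observed an inhibited period doubling cascade and predicted that stronger noise would destroy the chaos. Periodic perturbations were simulated in [2].

For integer order systems, stabilization by noise is well understood [3–5]. If $\langle x,F(x)\rangle\le L|x|^2$, the noise $\sigma X\dot W$ gives almost sure exponential decay when $\sigma^2>2L$. Appleby and Flynn [6] obtained stabilization for exponentially fading memory. For Caputo equations, mean square decay is known when the drift is already stable [7], and mean square Lyapunov exponents of linear equations are never negative [8]. Almost sure stability criteria are stated in [9]; Theorem 3 below excludes such a conclusion for the unstable systems studied here. The classical argument applies Itô's formula to $\log|X|$, and it is unavailable because a fractional solution is not a semimartingale.

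The closest rigorous work comes from statistical mechanics. The scalar linear equation describes the partition function of the continuum disordered pinning model [10, 11]. Its critical exponent, equivalent to our $1-1/(2\alpha)$, is known [12–14]. The critical constant is known explicitly for renewal exponents above one [15], and was left undetermined in [14] for exponents in $(1/2,1)$. We borrow the fractional moment recursion of [12] and the rare stretch strategy of [15, 16]. The change of measure used in [12, 15] is replaced here by a supermartingale built from the memory, which also handles nonlinear drifts and state-dependent gains.

The aim of this study is to determine when, how fast and in what sense noise suppresses fractional order chaos. To our knowledge, the nonlinear suppression theorem, the limit of the critical constant and the failure of almost sure convergence are new.

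## 2. Methodology

### 2.1 Fractional order derivatives

Fix $\alpha\in(1/2,1)$ and set
$$K(t)=\frac{t^{\alpha-1}}{\Gamma(\alpha)},\qquad k(t)=\frac{t^{-\alpha}}{\Gamma(1-\alpha)},\qquad \nu(t)=-k'(t)=\frac{\alpha\,t^{-1-\alpha}}{\Gamma(1-\alpha)}.$$
With $*$ denoting convolution on $[0,t]$, we have $k*K=1$. The Caputo derivative is $D^\alpha X=\frac{d}{dt}\,k*(X-X_0)$. The restriction $\alpha>1/2$ makes $K$ locally square integrable, as Itô integration requires.

### 2.2 State-dependent noise

The feedback in [1] is the Box–Muller expression $d\sqrt{-2\log x}\,\cos2\pi y$, which is real only for $0<x\le1$. We use instead Gaussian white noise whose amplitude is fed back from the state:
$$D^\alpha X=F(X)+\sigma\,m(X)\,X\,\dot W,\qquad X_0=x_0\in\mathbb R^d. \tag{1}$$
Here $W$ is a scalar Brownian motion with filtration $(\mathcal F_t)$, and $\sigma>0$ is the noise strength. Equation (1) means
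$$X=x_0+K*\big(F(X)\,dt+\sigma m(X)X\,dW\big)$$
in the Itô sense. We make the following assumption, for some inner product on $\mathbb R^d$.

**(H)** $F$ and $m$ are locally Lipschitz. For some $L>0$ and $1\le\kappa<1/(2-2\alpha)$,
$$\langle x,F(x)\rangle\le L\,m(x)|x|^2,\qquad 1\le m(x)\le C(1+|x|)^{\kappa-1}.$$

In particular $F(0)=0$. There is a unique continuous solution up to a possible explosion time [17].

### 2.3 Systems

The Chen system has
$$F=\big(a(y-x),\ (c-a)x-xz+cy,\ xy-bz\big),$$
with $b>0$ and $0<c<a<2c$. The usual values are $(35,3,28)$. For the norm $|X|^2=\frac{a-c}{a}x^2+y^2+z^2$,
$$\langle X,F\rangle=-(a-c)x^2+cy^2-bz^2 .$$
Thus (H) holds with $L=c$ and $m\equiv1$. The Jacobian at the origin has one positive and two negative eigenvalues.

The Arneodo–Coullet system has
$$F=\big(y,\ z,\ 5.5x-5y-z-x^3\big).$$
For the Euclidean norm,
$$\langle X,F\rangle=xy-4yz+5.5xz-z^2-x^3z\le4(1+x^2/8)|X|^2 .$$
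Thus (H) holds with $L=4$, $m=1+x^2/8$ and $\kappa=3$ when $\alpha>5/6$. The characteristic polynomial at the origin, $\lambda^3+\lambda^2+5\lambda-5.5$, has one real root $\lambda>0$. Its other roots have real part $-(1+\lambda)/2$.

## 3. Results and Discussion

The proofs are given in the appendices.

### 3.1 Suppression of chaos

For $1/(1+\alpha)<p<1$, set
$$\Theta=\sum_{i\ge1}(13\,\nu(i))^p=\Big(\frac{13\,\alpha(1-\alpha)}{\Gamma(2-\alpha)}\Big)^p\zeta(p+p\alpha).$$
Choose $\gamma>0$ with $p\gamma^p>\Theta$, and define
$$\Lambda=1+\gamma+\frac{2^{1-\alpha}}{\Gamma(2-\alpha)},\qquad C_\alpha(p,\gamma)=\frac{\Lambda}{\sqrt{2(1-p)\big(1-\Theta/(p\gamma^p)\big)}} .$$

**Theorem 1.** *Under (H), the solution of (1) exists for all time. Suppose that*
$$\sigma>C_\alpha(p,\gamma)\,L^{1-1/(2\alpha)}. \tag{2}$$
*Then there is $C=C(\alpha,\sigma,L,p,\gamma)$ such that, for all $x_0$ and $t\ge0$,*
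$$E\Big(\int_t^{t+1}|X_u|\,du\Big)^p\le C|x_0|^p(1+t)^{-\alpha p}. \tag{3}$$
*If $m\equiv1$, the same bound holds for $E|X_t|^p$. Moreover, $T^{-1}\int_0^T|X_t|^p\,dt\to0$ almost surely.*

Almost every trajectory therefore spends a vanishing fraction of its time outside any neighbourhood of the origin. Its empirical measure converges to the point mass at $0$, so no chaotic attractor is seen in its long-run statistics.

### 3.2 Critical noise strength

Let $\sigma_c(\alpha,L)$ be the infimum of the numbers $\sigma_0$ with the following property: for all $\sigma>\sigma_0$, all systems satisfying (H) and all $x_0$, the integral $\int_t^{t+1}|X_u|\,du$ tends to $0$ in probability. For $\alpha=1$, Itô's formula for $\log|X|$ gives $\sigma_c=\sqrt{2L}$.

**Theorem 2.** *We have $\sigma_c(\alpha,L)=c_\alpha L^{1-1/(2\alpha)}$ with $0<c_\alpha\le C_\alpha(p,\gamma)$, and*
$$\lim_{\alpha\uparrow1}c_\alpha=2 .$$
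*Furthermore, let $Y$ solve $D^\alpha Y=Y+\sigma Y\dot W$ with $Y_0=1$. Then $Y\ge0$, and the following hold.*

*(a) We have $\int_t^{t+1}Y\to\infty$ in probability if $\alpha$ is fixed and $\sigma$ is small enough. The same holds if $\sigma<2$ is fixed and $\alpha$ is close enough to $1$.*

*(b) For every $\sigma$ there is $c>0$ with $E(\int_t^{t+1}Y)^p\ge c(1+t)^{-\alpha p}$. Hence the rate in (3) is optimal.*

For $\sqrt2<\sigma<2$, the integer order equation thus decays exponentially, while the fractional equation grows for every $\alpha<1$ close to $1$.

The jump has a simple explanation. At $\alpha=1$, the $p$-th moment decays when $\sigma^2>2L/(1-p)$, and $p$ may be arbitrarily small. Memory carries rare large excursions forward with weight $t^{-1-\alpha}$. The $p$-th power of this weight is summable only for $p>1/(1+\alpha)$, which forces $p\ge1/2$ in the limit. The resulting value $\sigma^2=4L$ matches the formula of [15], proved there for exponents above one, when it is formally evaluated at exponent one.

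### 3.3 Recurrent bursts

**Theorem 3.** *Assume (H) and (2). Suppose that $F'(0)$ exists and has a simple eigenvalue $\lambda>0$, and that its other eigenvalues have smaller real parts. Let $u$ be a left eigenvector for $\lambda$. If $u(x_0)\ne0$, there is a deterministic $\varepsilon_0>0$ such that*
$$\limsup_{t\to\infty}|X_t|\ge\varepsilon_0\qquad\text{almost surely}.$$

No noise strength satisfying (2), however large, removes these bursts. They occur because the initial state keeps acting through the non-integrable kernel $k$. Bursts of a different origin, caused by regime switching, are studied in [18].

### 3.4 The Chen and Arneodo–Coullet systems

The inequality $\zeta(s)\le s/(s-1)$ gives $C_\alpha(3/4,5)<16$ for $\alpha\ge0.97$, and $C_\alpha(3/4,36)<92$ for $\alpha\ge0.8$. Section 2.3 then gives the following.

**Corollary.** *Theorems 1 and 3 apply to the Chen system for every $\alpha\in(1/2,1)$, and to the Arneodo–Coullet system for every $\alpha\in(5/6,1)$, once $\sigma$ is large enough. The following strengths suffice.*

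| Order | Chen, $c=28$ | Arneodo–Coullet |
|---|---|---|
| $\alpha\ge0.8$ | $\sigma\ge487$ | $\sigma\ge184$ (with $\alpha>5/6$) |
| $\alpha\ge0.97$ | $\sigma\ge85$ | $\sigma\ge32$ |
| $\alpha$ close to $1$, depending on $\sigma$ | $\sigma>2\sqrt{28}$ | $\sigma>4$ |

The Chen bounds are uniform over $28<a<56$, which contains the parameter range discussed in [1].

## 4. Conclusion

Strong state-dependent noise suppresses fractional order chaos from every initial state, at the rate $t^{-\alpha}$. Memory changes the classical picture in two ways. It doubles the critical noise power as $\alpha\uparrow1$, and it leaves rare bursts that never stop.

The results concern Itô noise acting on all components, not the one-component feedback simulated in [1]. Theorem 2 is sharp for the class (H). We do not claim that the tabulated values are optimal for the two particular systems. The exact value of $c_\alpha$ at a fixed order remains open.

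## Appendix A. Comparison and memory

The time change $t\mapsto L^{-1/\alpha}t$ replaces $(L,\sigma)$ by $(1,\sigma L^{1/(2\alpha)-1})$. **We take $L=1$ from now on.** This scaling also gives the form of $\sigma_c$ in Theorem 2.

We use the linear equations
$$X=x_0+K*(f\,dt+sX\,dW),\qquad Y=y_0+K*(\beta\,dt+sY\,dW). \tag{4}$$
The coefficients are progressively measurable, $s$ is bounded, and all moments of $f$ and $\beta$ are locally bounded in time. Such equations have unique continuous solutions whose suprema over bounded intervals have all moments [17].

Let $\Phi$ be convex and positively homogeneous of degree one on $\mathbb R^d$. Its directional derivative $\Phi'(x;v)$ is upper semicontinuous in $x$ and sublinear in $v$. It satisfies $\Phi'(x;v)\le\Phi(v)$ and $\Phi'(x;-x)=-\Phi(x)$. The next lemma is related to the comparison results in [19, 20].

**Lemma 1.** *If $y_0\ge\Phi(x_0)$ and $\beta\ge\Phi'(X;f)$, then $Y\ge\Phi(X)$.*

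*Proof.* Put $G=K(\cdot+\varepsilon)$, $q(t)=-G'(t)/G(t)=(1-\alpha)/(t+\varepsilon)$ and $\mu=q(0)$. Let $\pi$ be the continuous solution of
$$G''+\mu G'=G(0)\pi+\pi*G'.$$
Integration gives $G'+\mu G=\pi*G$. Adding $q(t)$ times this identity to the previous one yields
$$G(0)\pi(t)=-q'(t)G(t)+\int_0^t\pi(u)\,[q(t-u)-q(t)]\,G(t-u)\,du .$$
Since $q$ decreases, iteration shows that $\pi\ge0$. Also $\mu G\ge\pi*G\ge G\int_0^t\pi$, so $\bar\pi(t):=\mu-\int_0^t\pi\ge0$.

Let $X^\varepsilon,Y^\varepsilon$ solve (4) with $G$ in place of $K$ and with $\beta^\varepsilon=\max\{\beta,\Phi'(X^\varepsilon;f)\}$ in place of $\beta$. These processes are semimartingales, and
$$dX^\varepsilon=G(0)sX^\varepsilon dW+\big[G(0)f-\mu X^\varepsilon+\pi*X^\varepsilon+\bar\pi x_0\big]dt .$$
The equation for $Y^\varepsilon$ has the same form.

Let $\mathcal E$ be the stochastic exponential of $G(0)\int s\,dW$. Then $X^\varepsilon/\mathcal E$ and $Y^\varepsilon/\mathcal E$ are absolutely continuous. By the properties of $\Phi'$, the process $D=(Y^\varepsilon-\Phi(X^\varepsilon))/\mathcal E$ satisfies
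$$D'\ge-\mu D+\mathcal E^{-1}\,\pi*(\mathcal ED),\qquad D_0\ge0 .$$
Gronwall's inequality for the negative part of $e^{\mu t}D$ gives $D\ge0$.

As $\varepsilon\to0$, we have $G\le K$ and $G\to K$ in $L^2(0,T)$. Itô's isometry and the singular Gronwall inequality give $\sup_{t\le T}E|X^\varepsilon_t-X_t|^2\to0$. By upper semicontinuity and dominated convergence, $\beta^\varepsilon\to\beta$ in $L^2(dt\otimes P)$. Hence $Y_t^\varepsilon\to Y_t$ in $L^2$, and the inequality passes to the limit. ∎

We record two consequences.

- Taking $\Phi=0$ shows that $Y\ge0$ whenever $y_0,\beta\ge0$.
- If $D=D_0+K*((D+g)\,dt+\sigma D\,dW)$ with $D_0,g\ge0$, then $D\ge0$. Indeed, $\Phi(x)=x^-$ gives $D^-\le V$, where $V=K*(D^-dt+\sigma V\,dW)$. Then $EV\le K*EV$, so $V=0$.

Now let $Y\ge0$ solve (4), and write $dZ=\beta\,dt+sY\,dW$. Then $k*(Y-y_0)=Z$. Define the memory input
$$H_t(v)=y_0k(v)+\int_0^t\nu(v-u)Y_u\,du,\qquad v>t .$$
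It is nonnegative and decreasing in $v$.

**Lemma 2.** *(a) For $t>t_0$,*
$$Y_t=\int_{t_0}^tK(t-v)\,\big(H_{t_0}(v)\,dv+dZ_v\big). \tag{5}$$
*(b) Let $g(v)=e^{v}1_{v<T}$ with $t<T$, or let $g(v)=e^{-v}$. Then*
$$d\int_t^\infty g(v)H_t(v)\,dv=g(t)\,dZ_t+Y_t\int_0^\infty\big(g(t+w)-g(t)\big)\nu(w)\,dw\,dt .$$

*Proof.* (a) Subtract the identity $k*(Y-y_0)=Z$ at $t_0$ from the same identity at $t$. This gives
$$\int_{t_0}^tk(t-u)Y_u\,du=Z_t-Z_{t_0}+\int_{t_0}^tH_{t_0}(v)\,dv .$$
Convolve with $K$ and differentiate.

(b) Put $R(t,u)=\int_t^\infty(g(v)-g(t))\nu(v-u)\,dv$. Then
$$\int_t^\infty gH_t=g(t)\,(k*Y)(t)+y_0\int_t^\infty gk+\int_0^tY_uR(t,u)\,du .$$
We have $d(k*Y)=dZ+y_0k\,dt$ and $\partial_tR(t,u)=-g'(t)k(t-u)$. On differentiating, all terms cancel except $g\,dZ+Y_tR(t,t)\,dt$. ∎

Since $\int_0^\infty(1-e^{-w})\nu(w)\,dw=1$, the process $N_t=\int_t^\infty e^{t-v}H_t(v)\,dv$ satisfies
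$$dN=(N-Y+\beta)\,dt+sY\,dW,\qquad N_0=y_0. \tag{6}$$
If $y_0=0$, then $N$ is the convolution of $Y$ with a positive probability density.

## Appendix B. The fractional moment estimate

For integers $n\ge0$, define
$$Q_n=\int_n^{n+2}e^{v-n}H_n(v)\,dv,\qquad q_n=EQ_n^p,\qquad B_n=\int_n^{n+1}e^{u-n-1}Y_u\,du .$$

**Proposition.** *Let $\sigma>C_\alpha(p,\gamma)$. Let $Y\ge0$ solve (4) with $s_t=\sigma m_t$, where $m_t\ge1$.*

*(a) If $\beta\le mY$ at all times, then $q_n+EB_n^p\le Cy_0^p(1+n)^{-\alpha p}$. The constant depends only on $\alpha,\sigma,p,\gamma$.*

*(b) If $y_0=0$ and $\beta\le mY$ for $t\ge n_0$, then $\int_0^\infty Y<\infty$ almost surely.*

*Proof.* **One block.** For $t\in[n,n+1]$, put
$$S_t=\int_t^{n+2}e^{v-t}H_t(v)\,dv+\gamma\int_n^te^{u-t}Y_u\,du .$$
Lemma 2 gives
$$dS=\big[-S+\beta+(\gamma+\chi(n+2-t))Y\big]dt+\sigma mY\,dW,$$
where
$$\chi(R)=\int_0^Re^wk(w)\,dw-e^Rk(R).$$
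The function $\chi$ is increasing, and
$$\int_0^2(e^w-1)w^{-\alpha}dw\le2^{1-\alpha}\sum_{j\ge1}\frac{2^j}{j\,j!}<3.69\cdot2^{1-\alpha}<e^22^{-\alpha}.$$
Hence $\chi(2)\le\int_0^2k=2^{1-\alpha}/\Gamma(2-\alpha)$.

On a block where $\beta\le mY$, the drift of $S$ is therefore at most $-S+\Lambda mY$. With $r=mY/S$, the drift of $S^p$ is at most
$$pS^p\Big[-1+\Lambda r-\frac{1-p}2\sigma^2r^2\Big]\le S^p\log\rho,\qquad \log\rho:=-p+\frac{p\Lambda^2}{2(1-p)\sigma^2}.$$
To allow for zeros of $S$, apply this to $S+\delta e^{-t}$ and let $\delta\downarrow0$. A nonnegative local supermartingale is a supermartingale, so $ES_{n+1}^p\le\rho q_n$.

Write $S_{n+1}=I_n+\gamma B_n$, where $I_n=\int_{n+1}^{n+2}e^{v-n-1}H_{n+1}(v)\,dv$. Both terms are nonnegative, so
$$EI_n^p\le\rho q_n,\qquad EB_n^p\le\rho\gamma^{-p}q_n. \tag{7}$$

**Recursion.** Since $H_{n+1}$ decreases and $e^3-e^2<13$,
$$Q_{n+1}\le I_n+(e^2-e)H_{n+1}(n+2)\le I_n+5y_0k(n+2)+13\sum_{j=0}^n\nu(n+1-j)B_j .$$
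In case (a), subadditivity of $x\mapsto x^p$ and (7) give
$$q_{n+1}\le\sum_{i=1}^{n+1}a_iq_{n+1-i}+\big(5y_0k(n+2)\big)^p,\qquad a_i=\rho\big[1_{i=1}+(13\nu(i)/\gamma)^p\big]. \tag{8}$$
The assumption on $\sigma$ says exactly that $\rho\exp(\Theta\gamma^{-p})<1$. Consequently
$$\sum_ia_i=\rho(1+\Theta\gamma^{-p})<1 .$$
Moreover,
$$\sum_{i=1}^na_i\Big(\frac{n+1}{n+1-i}\Big)^{\alpha p}\longrightarrow\sum_ia_i .$$
Indeed, dominated convergence handles the terms with $i\le n/2$, and the remaining terms contribute $O(n^{1-p-p\alpha})$. Since $q_0=Cy_0^p$, induction in (8) proves (a).

In case (b), inequality (7) holds for $n\ge n_0$. The finitely many earlier blocks add a term $O(n^{-p-p\alpha})$ to (8), and the term containing $y_0$ vanishes. Summing over $n$ gives $\sum q_n<\infty$. Hence $\sum B_n^p<\infty$, and therefore $\sum B_n<\infty$, almost surely. ∎

## Appendix C. Proof of Theorem 1

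If $x_0=0$, then $X\equiv0$, so assume $x_0\ne0$.

**Localization.** Let $\tau$ be a stopping time before which $|X|$ is bounded by a constant. Put $f=F(X)1_{t<\tau}$. Put $m_t=m(X_t)$ before $\tau$ and $m_t=1$ afterwards, and let $s=\sigma m_t$. The first equation of (4) then reproduces $X$ up to $\tau$.

Take $\tau=\tau_R=\inf\{t:|X_t|\ge R\}$, with $\Phi=|\cdot|$, $y_0=|x_0|$ and $\beta=m(X)|X|1_{t<\tau_R}$. By (H) and Lemma 1, $|X|\le Y$ up to $\tau_R$. In particular $0\le\beta\le m_tY$ at all times.

**No explosion.** This step follows the idea of [21], in which control of the total mass prevents blow-up. Fix $T$. By (6) and Itô's formula, with $C=\frac12+\sigma^{-2}$,
$$e^{-Ct}\sqrt{N_t}+\frac{\sigma^2}{16}\int_0^te^{-Cu}N_u^{-3/2}(m_uY_u)^2\,du$$
is a nonnegative supermartingale. Thus $\sup_{t\le T}N_t$, and then $\int_0^T(mY)^2$, are bounded in probability uniformly in $R$.

Let $\varsigma$ be the minimum of $T$ and the time at which $\int_0^t(mY)^2$ reaches a level $A$. Put $\varphi=mY1_{t<\varsigma}$ and $Y^*=\sup_{t\le\varsigma}Y_t$. Then
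$$\|\varphi\|_2^2\le A,\qquad \|\varphi\|_\infty\le C(1+Y^*)^\kappa,\qquad K*\beta\le\|K\|_{L^2(0,T)}\sqrt A\ \text{ up to }\varsigma .$$

Choose $1-\alpha<\vartheta<1/(2\kappa)$, and choose $l>2$ with $\alpha+\vartheta-1>1/l$. The kernel $K$ is a constant multiple of $t^{\alpha+\vartheta-2}*t^{-\vartheta}$. The Hölder and Burkholder–Davis–Gundy inequalities give
$$E\sup_{t\le T}|K*(\varphi\,dW)|^l\le C\int_0^TE\Big(\int_0^t(t-u)^{-2\vartheta}\varphi_u^2\,du\Big)^{l/2}dt .$$
Split the inner integral at $t-u=A/\|\varphi\|_\infty^2$. This bounds it by $CA^{1-2\vartheta}\|\varphi\|_\infty^{4\vartheta}$. Therefore
$$E(Y^*)^l\le C+C\,E(1+Y^*)^{2\vartheta\kappa l},$$
with $C$ independent of $R$. The left side is finite and $2\vartheta\kappa<1$, so $E(Y^*)^l\le C_A$. It follows that
$$P(\tau_R\le T)\le P\Big(\int_0^T(mY)^2\ge A\Big)+C_AR^{-l}.$$
Letting $R\to\infty$ and then $A\to\infty$ excludes explosion.

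**Decay.** We have $\int_n^{n+1}Y\le eB_n$, and the constant in part (a) of the Proposition does not depend on $R$. Letting $R\to\infty$ gives (3).

By Jensen's inequality and (3), $\sum_{n\ge1} n^{-1}\int_n^{n+1}|X|^p<\infty$ almost surely. Kronecker's lemma gives the statement about time averages.

Suppose that $m\equiv1$. By (5), the function $y(t)=E[Y_t\mid\mathcal F_n]$ satisfies $y\le K*H_n+K*y$ on $[n,n+2]$, with convolutions started at $n$. Iteration gives $y\le C\,K*H_n$.

The function $H_n$ decreases and $\int_n^{n+2}H_n\le Q_n$. Splitting the convolution at $n+\frac12$ therefore gives $y(t)\le CQ_n$ for $t\in[n+1,n+2]$. By conditional Jensen, $EY_t^p\le Cq_n$ for these $t$. For $t\le1$, Gronwall's inequality gives $EY_t\le Cy_0$. Let $R\to\infty$. ∎

## Appendix D. Proof of Theorem 2

Theorem 1 gives $c_\alpha\le C_\alpha(p,\gamma)$. For fixed $p>1/2$ and $\gamma>0$, we have $\Theta\to0$ and $\Lambda\to2+\gamma$ as $\alpha\uparrow1$. Letting $p\downarrow1/2$ and $\gamma\downarrow0$ gives $\limsup c_\alpha\le2$. Part (a) will give $c_\alpha>0$ and $\liminf c_\alpha\ge2$, so it remains to prove (a) and (b).

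**Step 1: restarting.** Let $U\ge0$ solve
$$U=K*\big((U+1_{[0,1]})\,dt+\sigma U\,dW\big).$$
This equation cannot hold with $U\equiv0$ on $[0,1]$, so $\int_0^1U>0$ almost surely.

Let $U^{t}$ be the copy of $U$ driven by $W_{t+\cdot}-W_t$. By (5), the difference $Y_{t+\cdot}-H_t(t+1)U^t$ solves the linear equation with forcing
$$H_t(t+\cdot)-H_t(t+1)1_{[0,1]}\ge0 .$$
Truncate this forcing at a finite level and apply the second consequence of Lemma 1. The truncations converge in $L^1(dt)$, so the solutions converge in $L^2(dt\otimes P)$. We obtain
$$Y_{t+v}\ge H_t(t+1)\,U^t_v,\qquad v\ge0. \tag{9}$$
Since $H_t(t+1)\ge k(t+1)$, this proves (b).

**Step 2: growth of the half moment.** Let $N$ be the process (6) associated with $U$. It is positive for $t\ge1$, and there $dN=N\,dt+\sigma U\,dW$. For $t\ge1$ and $h>0$,
$$N_{t+h}=e^hN_t(1+\Delta),\qquad \Delta=\frac{\sigma}{N_t}\int_t^{t+h}e^{t-u}U_u\,dW_u .$$

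Put $A_i=\|K\|_{L^i(0,h)}$. For $l=2,3$, let $\mathcal U_l$ be the $L^l$ norm of $\|U\|_{L^2(t,t+h)}$, conditionally on $\mathcal F_t$. The memory input of $U$ has integral at most $e^hN_t$ over $[t,t+h]$. Formula (5), Young's inequality and the Hilbert space Burkholder–Davis–Gundy inequality give
$$\mathcal U_l\le A_2e^hN_t+(A_1+b_l\sigma A_2)\,\mathcal U_l ,$$
where $b_2=1$ and $b_3$ is an absolute constant. Whenever the denominator below is positive, it follows that
$$E\big[|\Delta|^l\mid\mathcal F_t\big]^{1/l}\le\delta_l:=\frac{b_l\sigma A_2e^h}{1-A_1-b_l\sigma A_2}.$$

For $\Delta\ge-1$,
$$\sqrt{1+\Delta}=1+\frac\Delta2-\frac{\Delta^2}{2(1+\sqrt{1+\Delta})^2}\ge1+\frac\Delta2-\frac{\Delta^2}8-\frac38|\Delta|^3 .$$
Hence
$$E\sqrt{N_{t+h}}\ge\theta\,E\sqrt{N_t},\qquad \theta=e^{h/2}\Big(1-\frac18\delta_2^2-\frac38\delta_3^3\Big).$$

In both cases of (a) we can arrange that $\theta>1$.

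- For fixed $\alpha$, choose $h$ with $A_1<1$. Then $\theta\to e^{h/2}$ as $\sigma\to0$.
- For fixed $\sigma<2$, we have $A_1\to h$ and $A_2\to\sqrt h$ as $\alpha\uparrow1$. The limit of $\theta$ is $1+(\frac12-\frac{\sigma^2}8)h+O(h^{3/2})$, which exceeds $1$ for small $h$.

Now fix $\alpha,\sigma,h$ with $\theta>1$. For $T=1+jh$, put $\xi=\int_0^TU$. Then $\xi\ge\int_0^TN$, and Jensen's inequality gives
$$E\sqrt\xi\ge h^{-1/2}\int_{T-h}^TE\sqrt{N_t}\,dt\ge c\,\theta^{j}.$$
Gronwall's inequality gives $E\xi\le e^{CT}$.

**Step 3: rare stretches.** We claim that for some such $T$ and some $x>0$,
$$\nu(2T)\,x\,P_*^2>1,\qquad P_*:=P(\xi\ge x). \tag{10}$$
Otherwise $P(\sqrt\xi\ge y)\le\nu(2T)^{-1/2}/y$ for all $y>0$. Integrate this bound over $[1,e^{CT}]$, and use Markov's inequality beyond $e^{CT}$. The result is
$$E\sqrt\xi\le2+CT\,\nu(2T)^{-1/2}.$$
The right side is polynomial in $T$, which contradicts Step 2.

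Fix $T$ and $x$ satisfying (10). The variables $\xi_i=\int_0^TU^{iT}$ are independent copies of $\xi$. Put $w_i=H_{iT}(iT+1)>0$, where $H$ is the memory input of $Y$. By (9), $\int_{iT}^{(i+1)T}Y\ge w_i\xi_i$. Hence
$$w_j\ge\nu(2T)\,(j-i)^{-2}\,\xi_iw_i\qquad(i<j).$$

Let $i_1<i_2<\cdots$ be the indices with $\xi_i\ge x$. Their gaps are independent and geometric with mean $1/P_*$. By Jensen's inequality, the mean logarithm of a gap is at most $-\log P_*$. The strong law of large numbers and (10) give
$$\liminf_{l\to\infty}l^{-1}\log w_{i_l}\ge\log\big(\nu(2T)\,x\,P_*^2\big)>0,\qquad i_l/l\to1/P_* .$$
Thus $\int_0^tY$ grows exponentially, almost surely. So does $H_t(t+1)\ge\nu(t+1)\int_0^tY$. Inequality (9) now proves (a). ∎

## Appendix E. Proof of Theorem 3

Assumption (H) implies $\lambda\le m(0)$. Since (2) is strict, we may increase $L$ slightly before rescaling, and so assume $\lambda<m(0)$. We may also assume $u(x_0)>0$.

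Let $w$ be the spectral projection onto $\ker u$. Choose a Euclidean norm $\|\cdot\|$ on $\ker u$ in which $\langle y,F'(0)y\rangle\le\lambda'\|y\|^2$ for some $\lambda'<\lambda$. Define
$$\Phi(x)=\eta\|w(x)\|-u(x),$$
with $\eta>0$ so small that $\ell:=-\Phi(x_0)>0$. As $x\to0$,
$$\Phi'(x;F(x))\le\lambda\Phi(x)-\eta(\lambda-\lambda')\|w(x)\|+o(|x|).$$
Also $|x|\le C(|\Phi(x)|+\|w(x)\|)$. For any $\delta\in(0,\lambda)$ and all small $x$, the right side above is therefore at most
$$\lambda\Phi+\delta|\Phi|\le(\lambda+\delta)\Phi^+ .$$
Taking $\delta<m(0)-\lambda$, we can choose $\varepsilon_0>0$ such that
$$\Phi'(x;F(x))\le m(x)\Phi(x)^+\quad\text{and}\quad|\Phi(x)|\le\ell/2\qquad\text{for }|x|\le\varepsilon_0 .$$

For integers $R$ and $n_0$, let
$$\tau=\tau_R\wedge\inf\{t\ge n_0:|X_t|\ge\varepsilon_0\}.$$
The event $\{\limsup|X_t|<\varepsilon_0\}$ is covered by the countably many events $\{\tau=\infty\}$. It suffices to show that each of them is null.

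Localize at $\tau$ as in Appendix C. Put $\beta=\Phi'(X;F(X))^+1_{t<\tau}$, and define
$$V=K*(\beta\,dt+sV\,dW),\qquad V'=\ell+K*(sV'\,dW).$$
By Lemma 1, $V,V'\ge0$, and $\Phi(X)\le V-V'$ before $\tau$. In particular $\Phi(X)^+\le V$ before $\tau$, so $\beta\le m_tV$ for $t\ge n_0$. Part (b) of the Proposition gives $\int_0^\infty V<\infty$. Since $m_t$ and $\beta$ are bounded, $\int_0^\infty\beta<\infty$ almost surely.

Consider the continuous local martingale $M_t=\int_0^ts(V-V')\,dW$. On $\{\tau=\infty\}$,
$$M_t=k*(V-V'+\ell)(t)-\int_0^t\beta\ \ge\ k*(\Phi(X)+\ell)(t)-\int_0^\infty\beta .$$
On this event $\Phi(X_t)+\ell\ge\ell/2$ for $t\ge n_0$, and $\int_0^\infty k=\infty$. Hence $M_t\to+\infty$.

Almost surely, a continuous local martingale either converges to a finite limit or oscillates between $-\infty$ and $+\infty$. Therefore $P(\tau=\infty)=0$. ∎
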